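\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ptl}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bW}{\bar W}
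\newcommand{\bO}{\bar\Omega}

\begin{document}

\begin{frontmatter}

\title{Semi-linear Degenerate Backward Stochastic Partial Differential
Equations: Lipschitz Coefficients and the Exact Range of Sobolev Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for semi-linear degenerate backward stochastic
partial differential equations whose generator depends on both unknowns.
For drift and diffusion coefficients that are merely Lipschitz, we prove
existence and uniqueness in $L^p$ and in $W^{1,p}$ for every $1<p\le\infty$.
With $m$ bounded derivatives of the coefficients, $W^{m,p}$ regularity
propagates for a general generator when $m=2$, and for a generator affine in
the second unknown when $m\ge3$. This restriction is necessary: every smooth
non-affine function of the second unknown destroys $W^{3,p}$ regularity for
some bounded smooth terminal value, even in the super-parabolic case. We also
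prove a non-Markov Feynman--Kac formula that identifies both components of the
associated backward stochastic differential equation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Backward stochastic partial differential equations (BSPDEs) are the Kolmogorov
equations of diffusions with random coefficients. They arose as adjoint
equations in the control of partially observed systems \cite{be}, and they
govern dynamic programming outside the Markov setting \cite{pe}. When the noise
that moves the state also drives the coefficients, the equation need not have
any smoothing effect. One is then led to the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
du=-\big[a^{ij}\ptl_{ij}u+b^i\ptl_iu+\sigma^{il}\ptl_iq^l
+f(t,x,u,q+u_x\sigma)\big]dt+q^l\,dW^l_t,\\
u(T,x)=\vf(x),\qquad x\in\R^d,
\end{cases}
\end{equation}
under the sole parabolicity condition $2a\ge\sigma\sigma^*$.

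The linear degenerate equation was studied by Zhou \cite{zh} for $\sigma=0$,
and by Ma and Yong \cite{my} under a symmetry condition on $\sigma$. Du, Tang
and Zhang \cite{dtz} removed that condition. They obtained $W^{m,p}$ estimates
for $p\ge2$ when $a$ and $\sigma$ have $\max\{2,m\}$ bounded derivatives. For
smooth coefficients, Qiu \cite{qi} extended the $L^2$ theory to Sobolev spaces
of any real order. Recently Xiong, Xu, Xu and Yang \cite{xxxy} treated a linear
equation with smooth unbounded coefficients, and Li, Tang and Ye \cite{lty}
proved uniform Schauder estimates in the super-parabolic case.

For the semi-linear degenerate equation, Hu, Ma and Yong \cite{hmy} considered
$d=1$ with $\sigma$ independent of $x$, and Tang \cite{ta} constructed classical
solutions under smoothness assumptions of high order. The work closest to ours
is that of Du and Zhang \cite{dz}. They solved \eqref{eq:main} in $W^{1,2}$ for
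bounded coefficients with $a,\sigma\in C^2_b$. Their further results require
that $f$ be independent of its last argument. These are $W^{1,p}$ estimates for
$p\ge2$, $W^{m,2}$ regularity for data that also lie in $W^{m-1,\infty}$, and a
Feynman--Kac formula for $p>2d+2$.

Our first purpose is to decide for which $m$ and $p$ the full equation
\eqref{eq:main} preserves $W^{m,p}$, and what this requires of the coefficients.
Write $2a=\sigma\sigma^*+\theta\theta^*$. We prove the following.
\begin{itemize}
\item If $b,\sigma,\theta$ are Lipschitz in $x$, possibly unbounded, then
\eqref{eq:main} is uniquely solvable in $L^p$ and in $W^{1,p}$ for every
$1<p\le\infty$ (Theorems \ref{thm:ex} and \ref{thm:reg}, Corollary
\ref{cor:inf}). Systems and polynomial weights are allowed.
\item With $m$ bounded derivatives of the coefficients, data in
$W^{m,p}\cap W^{1,mp}$ give a solution in $W^{m,p}$. For $m=2$ the generator may
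be non-linear in both unknowns. For $m\ge3$ it is assumed affine in the second.
\item The statement for general generators is false for $m\ge3$. For
\emph{every} smooth non-affine $f=f(q)$ with bounded derivatives there is a
bounded smooth terminal value for which the solution is not in $W^{3,p}$ for any
$p>1$. For $f=\sin q^1$, every order of differentiability above $2$ is lost
(Theorem \ref{thm:sharp}).
\item The range of $p$, the exponent $mp$ and the order of smoothness of the
coefficients cannot be improved (Proposition \ref{prop:sharp}).
\end{itemize}

Our second purpose concerns forward backward stochastic differential equations
(FBSDEs). In the Markov case their link with semi-linear equations is due to
Pardoux and Peng \cite{pp}, and to Barles and Lesigne \cite{bl} and Bally and
Matoussi \cite{bm} for Sobolev solutions. For random coefficients, Ma, Yin and
Zhang \cite{myz} related the decoupling field of a coupled FBSDE to Sobolev
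solutions of a quasi-linear BSPDE. We identify both $Y$ and $Z$ for data that
are only in $L^p$, $p>1$. For data in $W^{1,p}$ the formula for $Y$ holds at
every point as soon as $p>d$ (Theorem \ref{thm:fk}).

Several ingredients come from earlier work. Solutions are built along a
stochastic flow as in \cite{ta}, and an auxiliary noise is eliminated as in
\cite{xxxy}. The Sobolev differentiability of flows with Lipschitz coefficients
goes back to Bouleau and Hirsch \cite{bh}. Our commutators are variants of those
of DiPerna and Lions \cite{dl} and Punshon-Smith \cite{ps}. The treatment of
$\theta$ in the higher estimates is a form of Oleinik's lemma, used in
\cite{dtz}, and the space $W^{m,p}\cap W^{1,mp}$ is familiar from composition
operators \cite{af}. What makes all exponents accessible is that we measure the
second unknown along the flow, with the Jacobian as a weight.

Section 2 contains the hypotheses and the tools. Existence, uniqueness and
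regularity are proved in Section 3, and Section 4 shows that these results are
optimal. The connection with FBSDEs is the subject of Section 5.

\section{Preliminaries}

Let $W$ be a $d'$-dimensional Wiener process on $(\Omega,\sF,\mathbb P)$, with
augmented natural filtration $\{\sF_t\}$. Let $W'$ be a $d''$-dimensional Wiener
process on a second space $\Omega'$. On $\bO=\Omega\times\Omega'$ put
$\bW=(W,W')$, and let $\{\bar\sF_t\}$ be its augmented filtration and
$\E_t=\E[\,\cdot\,|\bar\sF_t]$. Coefficients, data and solutions are defined on
$\Omega$; the process $W'$ is only a tool. The unknown $u$ takes values in
$\R^{d_0}$, and differential operators act on each component. We use the
following notation.

$\bullet$ Repeated coordinate and noise indices are summed. We write $h_x=Dh$
for the Jacobian matrix, $\la h,\eta\ra=\int h\eta\,dx$, and $B_R$ for the ball
of radius $R$ about $0$. If $V$ is a Lipschitz vector field and $h\in L^1_\loc$,
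then $V\cdot\nabla h$ is the distribution $\dv(Vh)-h\dv V$.

$\bullet$ $h^\eps=\zeta_\eps*h$, where $\zeta_\eps$ is a standard mollifier
supported in $B_\eps$.

$\bullet$ A \emph{weight} is a function $\rho(x)=(1+|x|^2)^{\kappa/2}$ with
$\kappa\in\R$. For $p<\infty$, $W^{m,p}_\rho$ is the Sobolev space for the
measure $\rho\,dx$, with norm $\|\cdot\|_{m,p}$, and $L^p_\rho=W^{0,p}_\rho$.
Also $W^{1,1+}_\loc=\bigcup_{s>1}W^{1,s}_\loc$.

$\bullet$ $\bL^p_j(\rho)$ is the space of predictable fields in
$L^p(\Omega;L^j(0,T;L^p_\rho))$; the same symbol is used on $\bO$. A field is
\emph{tempered} if it lies in $\bL^p_2(\rho)$ for some $p\in(1,2]$ and some
weight. By H\"older's inequality, $p$ can always be lowered at the price of
lowering $\kappa$.

We let the generator depend on
\[
z=(r,\bar r)=(q+u_x\sigma,\ u_x\theta),
\]
so that the equation studied is \eqref{eq:main} with $f(t,x,u,z)$ in place of
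$f(t,x,u,r)$. Write $w=(v,z)$ for the last two arguments of $f$, and
$f^0(t,x)=f(t,x,0)$. The coefficients and $f$ are predictable and jointly
measurable, and $\vf$ is $\sF_T\times\mathscr B(\R^d)$-measurable.
\medskip

\noindent\emph{Hypotheses.} Let $m\ge0$ be an integer. Derivatives are weak
derivatives, and bounds are uniform in $(\omega,t)$.

$(\bA_m)$ We have $2a=\sigma\sigma^*+\theta\theta^*$, where $\theta$ is a
$d\times d''$ matrix. The functions $b,\sigma,\theta$ are $K$-Lipschitz in $x$
and bounded by $K$ at $x=0$. If $m\ge2$, then $\theta$ is the non-negative
symmetric square root of $2A$, where $A=a-\frac12\sigma\sigma^*$, and the
$x$-derivatives of $b,\sigma,A$ of orders $2,\dots,m$ are bounded by $K$.

$(\bF_m)$ The function $f$ is $L$-Lipschitz in $w$. If $m\ge1$, it has locally
integrable derivatives in $(x,w)$ up to order $m$, and
\[
|D_x^iD_w^jf|\le L\quad(j\ge1,\ i+j\le m),\qquad |D_x^mf|\le\ell(t,x)+L|w|
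\]
for a predictable field $\ell\ge0$. If $m\ge2$, $f$ does not depend on $\bar r$.
If $m\ge3$, $f=f_1(t,x,v)+f_2(t,x)r$.
\medskip

Note that $(\bA_0)$ and $(\bA_1)$ coincide. We put $\ell=0$ when $m=0$. The size
of the data is measured by
\begin{gather*}
\cN_{k,s}=\E\Big[\|\vf\|_{k,s}^s+\Big(\int_0^T\|f^0\|_{k,s}\,dt\Big)^s\Big],\\
\cD_{m,p}=\cN_{m,p}+\E\Big(\int_0^T\|\ell\|_{0,p}\,dt\Big)^p
+\mathbf 1_{\{m\ge2\}}\,\cN_{1,mp}.
\end{gather*}
The letter $C$ denotes constants that depend only on the dimensions,
$m,K,L,T,\kappa$ and the exponents in use.

\begin{rmk}\label{rmk:sqrt}
A non-negative matrix function with bounded second derivatives has a Lipschitz
square root, with a constant controlled by that bound \cite[Theorem 5.2.3]{sv}.
Hence the hypotheses on the coefficients in \cite{dtz,dz} imply $(\bA_m)$. Those
papers also have a term $cu+\nu^lq^l$. It equals
$cu+\nu^lr^l-(\sigma\nu)^i\ptl_iu$, and so can be absorbed into $f$ and $b$.
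\end{rmk}

Let $\Sigma=(\sigma,\theta)$, with columns $\Sigma^l$, $1\le l\le d'+d''$. Define
\begin{gather*}
\cB^l\eta=\dv(\Sigma^l\eta),\qquad
\cA\eta=a^{ij}\ptl_{ij}\eta+(b^i+\Sigma^{il}\dv\Sigma^l)\ptl_i\eta+\mu\eta,\\
\mu=\dv b+\tfrac12\big(\dv\Sigma^l\dv\Sigma^l-\ptl_j\Sigma^{il}\ptl_i\Sigma^{jl}\big).
\end{gather*}
Only first derivatives of the coefficients occur here. The weak form of the
equation is the following identity, required for each $\eta\in C_0^\infty$,
almost surely for all $t$:
\begin{equation}\label{eq:weak}
\begin{split}
\la u(t),\eta\ra=\la\vf,\eta\ra&+\int_t^T\big[\la g,\eta\ra-\la u,\cA\eta\ra
-\la z^l,\cB^l\eta\ra\big]ds\\
&-\int_t^T\big[\la z^l,\eta\ra+\la u,\cB^l\eta\ra\big]d\bW^l_s.
\end{split}
\end{equation}

\begin{defn}\label{def:sol}
A \emph{solution} is a pair $(u,z)$ of tempered fields on $\Omega$, with
$u(t)\in L^1_\loc$ for all $t$, such that $z^l=\Sigma^l\cdot\nabla u$ for $l>d'$
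and \eqref{eq:weak} holds with $g=f(t,x,u,z)$. The second unknown of
\eqref{eq:main} is then $q^l=z^l-\Sigma^l\cdot\nabla u$, $l\le d'$.
\end{defn}

For a solution the integrals against $W'$ vanish. Part (i) of the next lemma
shows that \eqref{eq:weak} is the usual weak form when $u\in W^{1,1}_\loc$. In
particular the generalized solutions of \cite{dtz,dz}, in their
$L^2$-continuous versions, are solutions in our sense.

\begin{lem}\label{lem:comm}
Assume $(\bA_0)$ and fix $(\omega,t)$.

\emph{(i)} For $\eta\in C_0^\infty$ we have $\int\cA\eta\,dx=0$. If
$u\in W^{1,1}_\loc$, $q\in L^1_\loc$ and $z=(q+u_x\sigma,u_x\theta)$, then
\[
\la a^{ij}\ptl_{ij}u+b^i\ptl_iu+\sigma^{il}\ptl_iq^l,\eta\ra
=-\la u,\cA\eta\ra-\la z^l,\cB^l\eta\ra .
\]

\emph{(ii)} For $h\in L^1_\loc$ put $\eta^x=\zeta_\eps(x-\cdot)$ and
\begin{align*}
R^l_\eps h(x)&=\la h,\cB^l\eta^x\ra+\Sigma^l\cdot\nabla h^\eps(x)
=\Sigma^l\cdot\nabla h^\eps(x)-(\Sigma^l\cdot\nabla h)^\eps(x),\\
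S_\eps h(x)&=\la h,\cA\eta^x\ra+(a^{ij}\ptl_{ij}+b^i\ptl_i)h^\eps(x)
+\Sigma^l(x)\cdot\nabla_x\la h,\cB^l\eta^x\ra .
\end{align*}
These operators annihilate constants and have kernels bounded by
$C\eps^{-d}\mathbf 1_{\{|x-y|\le\eps\}}$. Consequently they are bounded on
$L^p_\rho$ uniformly in $\eps\le1$, and $R^l_\eps h,S_\eps h\to0$ almost
everywhere, in $L^1_\loc$, and in $L^p_\rho$ if $h\in L^p_\rho$.
\end{lem}

\begin{proof}
(i) Let $e^i=\frac12(\Sigma^{il}\dv\Sigma^l-\Sigma^{jl}\ptl_j\Sigma^{il})$. For
smooth $\Sigma$ the second derivatives in $\dv e$ cancel, and
$\dv e=\mu-\dv b$. By mollification this remains true for Lipschitz $\Sigma$.
Also $\ptl_ja^{ij}+e^i=\Sigma^{il}\dv\Sigma^l$. Hence $\cA\eta=\dv V$, where
\[
V^i=a^{ij}\ptl_j\eta+(b^i+e^i)\eta
=-\ptl_j(a^{ij}\eta)+b^i\eta+\Sigma^{il}\cB^l\eta .
\]
This gives $\int\cA\eta\,dx=0$ and $\la u,\cA\eta\ra=-\la\ptl_iu,V^i\ra$. The
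identity follows on inserting the second expression for $V$.

(ii) Constants are annihilated because $\cA\eta^x$ and $\cB^l\eta^x$ have
integral zero. Write $\bar\Sigma=\Sigma(x)-\Sigma(y)$, $\bar b=b(x)-b(y)$, and
evaluate $\zeta_\eps$ and its derivatives at $x-y$. The kernels of $R^l_\eps$
and $S_\eps$ are, respectively,
\begin{gather*}
\bar\Sigma^{il}\ptl_i\zeta_\eps+\dv\Sigma^l(y)\,\zeta_\eps,\\
\tfrac12\bar\Sigma^{il}\bar\Sigma^{jl}\ptl_{ij}\zeta_\eps
+\big(\bar b^i+\bar\Sigma^{il}\dv\Sigma^l(y)\big)\ptl_i\zeta_\eps+\mu(y)\zeta_\eps .
\end{gather*}
They obey the stated bound, since $|\bar\Sigma|+|\bar b|\le C\eps$. Therefore
$|R^l_\eps h(x)|+|S_\eps h(x)|\le C\eps^{-d}\int_{B_\eps}|h(x+y)-h(x)|\,dy$.
\end{proof}

Next we describe the characteristics. Let $X(t,x)$ solve
\[
dX=b(t,X)\,dt+\Sigma^l(t,X)\,d\bW^l,\qquad X(0,x)=x,
\]
and write $h^\sharp(t,x)=h(t,X(t,x))$. Under $(\bA_0)$, $X$ has a jointly
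continuous version for which every $X(t,\cdot)$ is a homeomorphism of $\R^d$. It
is a smooth diffeomorphism if the coefficients have bounded derivatives of all
positive orders \cite[Theorems 4.5.1 and 4.6.5]{ku}. Solutions of other
equations that depend on the parameter $x$ are taken in jointly measurable
versions. Fix bounded predictable versions of $b_x$ and $\Sigma^l_x$, and define
\begin{gather*}
dM=b_x^\sharp M\,dt+(\Sigma^l_x)^\sharp M\,d\bW^l,\qquad M(0)=I,\\
N=M^{-1},\qquad J=\det M>0,\qquad\Gamma=\rho(X)J .
\end{gather*}
It\^o's formula gives $dJ=\mu^\sharp J\,dt+(\dv\Sigma^l)^\sharp J\,d\bW^l$ and,
for $\eta\in C^2$,
\begin{align}
dN&=N(\Sigma^l_x\Sigma^l_x-b_x)^\sharp dt-N(\Sigma^l_x)^\sharp d\bW^l,\label{eq:N}\\
d[\eta(X)J]&=(\cA\eta)^\sharp J\,dt+(\cB^l\eta)^\sharp J\,d\bW^l.\label{eq:J}
\end{align}
Thus $M,N,J^{\pm1},\rho(X)$ and $\Gamma$ solve linear equations with bounded
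coefficients. For every $s<\infty$ and every weight,
\begin{equation}\label{eq:mom}
\E\sup_t\big(|M|+|N|+J+J^{-1}\big)^s\le C,\qquad\E\sup_t\rho(X(t,x))\le C\rho(x).
\end{equation}

\begin{lem}\label{lem:flow}
Assume $(\bA_0)$. Almost surely, the following hold for all $t$.

\emph{(i)} For all $s<\infty$ we have $X(t,\cdot)\in W^{1,s}_\loc$, $DX=M$, and
$N,J^{\pm1}\in L^s_\loc$. For measurable $h\ge0$,
$\int h(X)J\,dx=\int h\,dx$. In particular $X(t,\cdot)$ and its inverse
preserve null sets.

\emph{(ii)} $h\in W^{1,1+}_\loc$ if and only if $h(X)\in W^{1,1+}_\loc$, and in
that case $D[h(X)]=(Dh)(X)M$.
\end{lem}

\begin{proof}
(i) Let $X^n,M^n,N^n,J^n$ correspond to the mollified coefficients
$b^{1/n},\Sigma^{1/n}$. They satisfy \eqref{eq:mom} uniformly in $n$, and
$\sup_x\E\sup_t|X^n-X|^s\to0$. For a measurable field $h\ge0$ on $\bO$, the
Cauchy--Schwarz inequality and the classical change of variables give
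\begin{equation}\label{eq:ac}
\E\int_0^T\!\!\int_{B_R}h(t,X^n)\,dx\,dt
\le C_R\,\|h\|_{L^2(\bO\times[0,T]\times\R^d)} .
\end{equation}
The same bound holds for $X$. For bounded $h$ that are continuous in $x$ it
follows by passing to the limit, and for general $h$ by density.

Suppose that the fields $h_n$ are uniformly bounded and converge to $h$ almost
everywhere. Then $h_n(t,X^n)\to h(t,X)$ in measure on
$\bO\times[0,T]\times B_R$. To see this, discard the set where $X^n$ or $X$ is
large, and compare both fields with an $L^2_\loc$ approximation of $h$ that is
continuous in $x$. The errors are controlled by \eqref{eq:ac}. Apply this to the
derivatives of $b^{1/n}$ and $\Sigma^{1/n}$. The stability of linear equations
yields
\[
\E\int_{B_R}\sup_t\big(|X^n-X|+|M^n-M|+|N^n-N|\big)^s\,dx\to0
\]
for all $s$ and $R$. Along a subsequence the convergence holds almost surely in
every $L^s(B_R)$, uniformly in $t$. This proves the regularity assertions. The
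change of variables is the area formula, which holds for continuous maps in
$W^{1,s}_\loc$ with $s>d$ \cite{mm}.

(ii) By (i) and H\"older's inequality, composition with $X$ or its inverse maps
$L^s_\loc$ continuously into $L^{s'}_\loc$ whenever $1\le s'<s$. The direct
implication and the formula follow by mollifying $h$. For the converse, let
$\eta\in C_0^\infty$. Piola's identity
\[
\ptl_j\big[\eta(X)JN^{ji}\big]=(\ptl_i\eta)(X)J
\]
holds for $X^n$, and hence for $X$ in the sense of distributions. Both the
bracket and the right side have compact support and lie in every $L^s$,
$s<\infty$. We may therefore test the identity against
$H=h(X)\in W^{1,1+}_\loc$. After a change of variables this says that $h$ has a
weak gradient, whose composition with $X$ is $(DH)N$.
\end{proof}

For a field $H$ on $\bO$, $1<s<\infty$ and $j\in\{1,2,\infty\}$, put
\[
[H]_{s,j}^s=\E\int_{\R^d}\big\|\Gamma^{1/s}H(\cdot,x)\big\|_{L^j(0,T)}^s\,dx .
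\]
Lemma \ref{lem:flow} gives
\begin{equation}\label{eq:iso}
\int|h^\sharp(t)|^s\Gamma(t)\,dx=\|h(t)\|_{0,s}^s .
\end{equation}
Hence, by Minkowski's inequality,
\begin{equation}\label{eq:mink}
[h^\sharp]_{s,1}\le\|h\|_{\bL^s_1(\rho)}\quad(s>1),\qquad
\|h\|_{\bL^s_2(\rho)}\le[h^\sharp]_{s,2}\quad(1<s\le2).
\end{equation}
The second inequality is an equality for $s=2$.

By a solution of a backward stochastic differential equation (BSDE) driven by
$\bW$ we mean a pair $(Y,Z)$ with $Y$ continuous and
$\sup_t|Y|+\|Z\|_{L^2(0,T)}\in L^s(\bO)$ for some $s>1$. We shall use the
following known result.

\begin{thm}[{\cite[Proposition 3.2 and Theorem 4.2]{bdhps}}]\label{thm:bsde}
Let $1<p<\infty$. Let $F(t,y,z)$ be predictable and uniformly Lipschitz in
$(y,z)$, and suppose that $|\xi|+\int_0^T|F(t,0,0)|\,dt\in L^p(\bO)$. Then the
BSDE with terminal value $\xi$ and generator $F$ has a unique solution, and
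\[
\E\Big[\sup_t|Y|^p+\Big(\int_0^T|Z|^2dt\Big)^{p/2}\Big]
\le C\,\E\Big[|\xi|^p+\Big(\int_0^T|F(t,0,0)|\,dt\Big)^p\Big],
\]
where $C$ depends only on $p$, $T$ and the Lipschitz constant.
\end{thm}

\begin{lem}\label{lem:est}
Let $1<p<\infty$, and let $\gamma=1$ or $\gamma=\Gamma(\cdot,x)^{1/p}$. Let
$(Y,Z)$ solve
\begin{equation}\label{eq:lin}
Y(t)=\xi+\int_t^TG\,ds-\int_t^TZ^l\,d\bW^l,
\end{equation}
where $|G|\le\Lambda+L'(|Y|+|Z|)$, $\Lambda\ge0$ is predictable, and
$|\gamma(T)\xi|+\int_0^T\gamma\Lambda\,ds\in L^p(\bO)$. Then for every $t$
\[
\E_t\Big[\sup_{[t,T]}|\gamma Y|^p+\Big(\int_t^T|\gamma Z|^2ds\Big)^{p/2}\Big]
\le C\,\E_t\Big[|\gamma(T)\xi|^p+\Big(\int_t^T\gamma\Lambda\,ds\Big)^p\Big],
\]
where $C$ also depends on $L'$, but not on $x$.
\end{lem}

\begin{proof}
We have $d\gamma=\gamma(\alpha\,dt+\beta^ld\bW^l)$ with bounded $\alpha,\beta$,
and $\sup_t\gamma$ has all moments. So $\hat Y=\gamma Y$ and
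$\hat Z^l=\gamma(Z^l+\beta^lY)$ solve a BSDE whose drift is at most
$\gamma\Lambda+C(|\hat Y|+|\hat Z|)$ in norm. Such a drift can be written as
$G_0+G_1\hat Y+G_2\hat Z$, where $|G_0|\le\gamma\Lambda$ and $G_1,G_2$ are
bounded predictable linear maps. Apply Theorem \ref{thm:bsde} on $[t,T]$ to this
linear equation, multiplied by the indicator of any set in $\bar\sF_t$.
\end{proof}

The last tool is an It\^o--Wentzell formula that needs no derivative of $u$.

\begin{lem}\label{lem:iw}
Assume $(\bA_0)$ and let $1<p\le2$. Suppose that \eqref{eq:weak} holds for
fields on $\bO$ with $u,z\in\bL^p_2(\rho)$, $g\in\bL^p_1(\rho)$,
$\vf\in L^p(\bO;L^p_\rho)$, and $u(t)\in L^1_\loc$ for all $t$. For almost every
$x$, let $(Y,Z)$ solve \eqref{eq:lin} with $\xi=\vf(X(T,x))$ and
$G=g^\sharp(\cdot,x)$. Then $Z=z^\sharp$ almost everywhere, and for each $t$ we
have $Y(t)=u^\sharp(t)$ almost everywhere on $\bO\times\R^d$. The same holds on
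$[t_0,T]$ for the flow started at any time $t_0$.
\end{lem}

\begin{proof}
By \eqref{eq:mom}--\eqref{eq:mink} and H\"older's inequality, for almost every
$x$ the data of the BSDE lie in $L^s(\bO)$ for all $s<p$. So $(Y,Z)$ exists.

Take $\eta=\eta^x$ in \eqref{eq:weak}. This exhibits $u^\eps(t,x)$ as an It\^o
process whose drift and diffusion are smooth in $x$. The classical
It\^o--Wentzell formula \cite[Theorem 3.3.1]{ku} gives
\[
d(u^\eps)^\sharp=-g_\eps^\sharp\,dt+(z^l_\eps)^\sharp\,d\bW^l,\qquad
g_\eps=g^\eps-S_\eps u-R^l_\eps z^l,\quad z^l_\eps=(z^l)^\eps+R^l_\eps u .
\]
For fixed $\eps$ we have
$|z_\eps(t,y)|\le C_\eps\rho(y)^{-1/p}\|(u,z)(t)\|_{0,p}$, and similar bounds
hold for $g_\eps$ and $\vf^\eps$. Hence $((u^\eps)^\sharp,z_\eps^\sharp)$ has
the integrability required of a solution of \eqref{eq:lin}.

By Lemma \ref{lem:comm}(ii) and dominated convergence, $g_\eps\to g$ in
$\bL^p_1(\rho)$. Also $\vf^\eps\to\vf$ in $L^p(\bO;L^p_\rho)$. We integrate the
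estimate of Lemma \ref{lem:est} in $x$ and use \eqref{eq:iso} and
\eqref{eq:mink}. This gives
\[
[(u^\eps)^\sharp-Y]_{p,\infty}+[z_\eps^\sharp-Z]_{p,2}\to0 .
\]
On the other hand $z_\eps\to z$ and $u^\eps(t)\to u(t)$ almost everywhere, and
the flow preserves null sets. This identifies the limits. The initial time
played no role.
\end{proof}

\section{Existence, uniqueness and regularity of solutions}

We begin with a result in which the data need only be measurable in $x$.

\begin{thm}\label{thm:ex}
Let $1<p<\infty$ and let $\rho$ be a weight. Assume $(\bA_0)$, $(\bF_0)$ and
$\cD_{0,p}<\infty$. Then there is a unique solution $(u,z)$. It satisfies
$u\in C([0,T];L^p_\rho)$ almost surely, and
\begin{equation}\label{eq:est0}
\E\sup_{t\le T}\|u(t)\|_{0,p}^p+[z^\sharp]_{p,2}^p\le C\,\cD_{0,p}.
\end{equation}
If $(\tilde u,\tilde z)$ is the solution for the data $\vf+\phi$ and
$f+h(t,x)$, then $(\tilde u-u,\tilde z-z)$ satisfies \eqref{eq:est0} with
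$(\phi,h)$ in place of $(\vf,f^0)$.
\end{thm}

\begin{proof}
\emph{Step 1: uniqueness.} Let $(u,z)$ be a solution. After lowering $p$ and
$\kappa$, Lemma \ref{lem:iw} applies with $g=f(t,x,u,z)$. So for almost every
$x$, the pair $(u^\sharp,z^\sharp)$ is a version of the solution of
\begin{equation}\label{eq:bsde0}
Y(t)=\vf(X(T,x))+\int_t^Tf(s,X(s,x),Y,Z)\,ds-\int_t^TZ^l\,d\bW^l .
\end{equation}
Uniqueness follows from Theorem \ref{thm:bsde} and Lemma \ref{lem:flow}(i).

\emph{Step 2: construction on $\bO$.} As in Lemma \ref{lem:iw}, equation
\eqref{eq:bsde0} has a solution for almost every $x$. Lemma \ref{lem:est} with
$\Lambda=|f^0|^\sharp$, integrated in $x$, gives
\begin{equation}\label{eq:est0Y}
[Y]_{p,\infty}^p+[Z]_{p,2}^p\le C\,\cD_{0,p}.
\end{equation}
Define predictable fields on $\bO$ by $u^\sharp=Y$ and $z^\sharp=Z$. Then
\eqref{eq:est0} follows from \eqref{eq:iso}. The stability estimate follows in
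the same way from the difference of two BSDEs. If $p\le2$, the fields are
tempered by \eqref{eq:mink}. If $p>2$, they are tempered because
$\cD_{0,2}<\infty$ for a smaller weight.

Let $\eta\in C_0^\infty$ and $g=f(t,x,u,z)$. By \eqref{eq:J},
\[
d[Y\eta(X)J]=\big(u\,\cA\eta+z^l\cB^l\eta-g\eta\big)^\sharp J\,dt
+\big(z^l\eta+u\,\cB^l\eta\big)^\sharp J\,d\bW^l .
\]
Put $\Xi=\sup_tJ\Gamma^{-1/p}\mathbf 1_{\{X\in\operatorname{supp}\eta\}}$. By
\eqref{eq:mom}, $\E\int\Xi^{p/(p-1)}dx<\infty$. Together with \eqref{eq:est0Y}
and H\"older's inequality, this justifies the stochastic Fubini theorem.
Integrating in $x$ and changing variables, we obtain \eqref{eq:weak}.

By dominated convergence, $\la u(t),\eta\ra=\int Y\eta(X)J\,dx$ and
$\|u(t)\|_{0,p}^p=\int|Y|^p\Gamma\,dx$ are continuous in $t$. Since $L^p_\rho$
is uniformly convex, $u$ is strongly continuous.

\emph{Step 3: removal of $W'$.} Fix $t$ and apply Lemma \ref{lem:iw} to the flow
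started at $t$. For almost every $x$, it shows that $u(t,x)$ is the initial
value of the solution of the analogue of \eqref{eq:bsde0} on $[t,T]$. The data
of that BSDE are adapted to the filtration generated by $\sF_s$ and the
increments of $W'$ on $[t,s]$, $s\ge t$. The BSDE can be solved in this
filtration, and by uniqueness the solution is the same. Hence $u(t)$ is
$\sF_t$-measurable, and the continuous process $u$ is defined on $\Omega$.

By \eqref{eq:weak}, $\la z^l,\eta\ra+\la u,\cB^l\eta\ra$ is the density of the
covariation of $\la u,\eta\ra$ with $\bW^l$. For $l>d'$ it vanishes, because $u$
is independent of $W'$. This says that $z^l=\Sigma^l\cdot\nabla u$. For
$l\le d'$ it is $\{\sF_t\}$-predictable. So $z$ has a predictable version on
$\Omega$, and $(u,z)$ is a solution.
\end{proof}

We turn to regularity. The case $m=1$ needs nothing more of $b,\sigma,\theta$
than Theorem \ref{thm:ex}.

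\begin{thm}\label{thm:reg}
Let $m\ge1$, $1<p<\infty$, and let $\rho$ be a weight. Assume $(\bA_m)$,
$(\bF_m)$ and $\cD_{m,p}<\infty$. Then $u\in C([0,T];W^{m,p}_\rho)$ almost
surely, the distributions $D^kr$ and $\theta\cdot\nabla D^ku$ with $k\le m$ are
tempered fields, and
\begin{equation}\label{eq:estm}
\E\sup_{t\le T}\|u(t)\|_{m,p}^p+\sum_{k=0}^m\Big([(D^kr)^\sharp]_{p,2}^p
+[(\theta\cdot\nabla D^ku)^\sharp]_{p,2}^p\Big)\le C\,\cD_{m,p}.
\end{equation}
In particular, if $p\le2$,
\[
\E\Big(\int_0^T\|q+u_x\sigma\|_{m,p}^2\,dt\Big)^{p/2}\le C\,\cD_{m,p}.
\]
\end{thm}

\begin{proof}
\emph{Step 1: notation.} Write $\cD=\cD_{m,p}$ and $p_k=mp/\max\{k,1\}$. Put
$\ell_k=|D^kf^0|$ for $k<m$, and $\ell_m=|D^mf^0|+\ell$. Then
$|D_x^kf|\le C(\ell_k+|w|)$ for $k\le m$. For $m\ge2$ and $1\le k\le m$, the
Gagliardo--Nirenberg inequality \cite{ni} gives
\[
\|h\|_{k,p_k}\le C\|h\|_{1,mp}^{1-\tau}\|h\|_{m,p}^\tau,\qquad
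\tau=\frac{k-1}{m-1}.
\]
The weighted form follows by summing over unit cubes with H\"older's inequality.
Two further uses of H\"older's inequality, and \eqref{eq:mink}, show that
\begin{equation}\label{eq:data}
\cN_{k,s}+[\ell_k^\sharp]_{s,1}^s\le C\cD\qquad(0\le k\le m,\ p\le s\le p_k).
\end{equation}

Let $\|H\|_{s,j;R}$ be the norm of $L^s(\bO\times B_R;L^j(0,T))$. Let $\sH^s_j$
be the class of $H$ with $\|H\|_{s',j;R}<\infty$ for all $s'<s$ and all $R$. By
\eqref{eq:mom}, $[H]_{s,j}<\infty$ implies $H\in\sH^s_j$, and multiplication by
$M$ or $N$ preserves $\sH^s_j$.

Put $q^l=z^l-\Sigma^l\cdot\nabla u$ for all $l$, so that $q^l=0$ for $l>d'$.
Whenever $D^ku$ is locally integrable, define
\[
u_k=D^ku,\qquad z_k^l=D^kq^l+\Sigma^l\cdot\nabla u_k,\qquad w_k=(u_k,z_k),\qquad
r_k=(z_k^l)_{l\le d'} .
\]
If $u_{k+1}$ is locally integrable too, then in the sense of distributions
\begin{equation}\label{eq:rec}
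Dz_k^l=z_{k+1}^l+u_{k+1}\Sigma^l_x .
\end{equation}
Here $u_{k+1}=Du_k$ is multiplied as a Jacobian matrix. It follows that
$r_k-D^kr$ is a linear combination of $u_1,\dots,u_k$, whose coefficients are
derivatives of $\sigma$ of orders $1,\dots,k$. Consider the property
\begin{itemize}
\item[$(R_k)$] $w_0,\dots,w_k$ are functions, and there is $s>1$ such that
$w_j^\sharp\in L^s(\bO\times[0,T]\times B_R)$ for all $j\le k$ and all $R$.
\end{itemize}
It holds if these fields are tempered. It implies that, for $j<k$ and almost
every $(\omega,t)$, $w_j\in W^{1,1+}_\loc$ and $|Dw_j|\le C|w_{j+1}|$.

Finally, let $Q_k$ be the sum of all products
\[
|w_{j_1}|\,|w_{j_2}|\,|u_{j_3}|\cdots|u_{j_n}|,\qquad
n\ge2,\quad j_\nu\ge1,\quad j_1+\dots+j_n\le k .
\]
It involves only the $w_j$ with $j<k$. At most two factors of each product
contain a $z_j$. This is essential, because $z_j$ is only square integrable in
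time.

\emph{Step 2: the differentiated generators.} We use the following composition
rule. Let $F(x,w)$ be $L$-Lipschitz in $w$, with $|F_x|\le\lambda(x)+L'|w|$ and
$F(\cdot,0),\lambda\in L^s_\loc$, $s>1$. If $h\in W^{1,s}_\loc$, then
$F(\cdot,h)\in W^{1,s}_\loc$ and
\[
|D[F(\cdot,h)]|\le C(\lambda+L'|h|+L|Dh|).
\]
If $F_x$ and $F_w$ are Lipschitz in $w$, the usual chain rule holds as well.
Both facts follow by mollifying $F$. Indeed, for a function that is uniformly
Lipschitz in $w$, the mollifications converge for almost every $x$
simultaneously for all $w$.

Put $g_0=f(\cdot,w_0)$. Under $(R_{k+1})$, $k<m$, define
\begin{equation}\label{eq:g}
g_{k+1}=Dg_k+u_{k+1}b_x+z^l_{k+1}\Sigma^l_x .
\end{equation}
We claim that $g_k$ is then a finite sum of products of functions in
$W^{1,1+}_\loc$, so that $Dg_k$ can be defined by the Leibniz rule, and that
\begin{equation}\label{eq:gbound}
|Dg_k|+|g_{k+1}|\le C\Big(\ell_{k+1}+\sum_{j\le k+1}|w_j|+Q_{k+1}\Big).
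\end{equation}
For $k=0$ this is the composition rule. For $1\le k<m$ we show by induction
that, under $(R_k)$, $g_k$ is the sum of $(D^k_xf)(\cdot,w_0)$ and finitely many
terms of two kinds.
\begin{itemize}
\item[(a)] Multilinear terms $c(t,x,w_0)[w_{j_1},\dots,w_{j_n}]$, with $n\ge1$,
$j_\nu\ge1$ and $\sum j_\nu\le k$, that involve only the components $u_j,r_j$.
The coefficient $c$ and its derivatives in $(x,w)$ up to order $m-k$ are bounded
by $C$. If $m\ge3$, each term is either $c(t,x)r_j$ or
$c(t,x,u)[u_{j_1},\dots,u_{j_n}]$.
\item[(b)] Terms $\ptl_e\theta^{il}\,(\theta^l\cdot\nabla\ptl_iv)$, where $v$ is
a component of $u_{k-1}$ and $e$ is a coordinate direction. The second factor is
a component of $z_k$.
\end{itemize}
The last two summands of \eqref{eq:g} are of these kinds, and $g_1$ has this
form by the chain rule and \eqref{eq:rec}. Now assume $(R_{k+1})$ and
differentiate $g_k$. The term $(D_x^kf)(\cdot,w_0)$ and the terms (a) are
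handled by the composition rule and \eqref{eq:rec}. Their derivatives obey
\eqref{eq:gbound}, and they have the required form if $k+1<m$. Products with
more than two factors occur only for $m\ge3$, and then every factor is a $u_j$.

A term (b) equals $\ptl_eA^{ij}\ptl_{ij}v$, because $2A=\theta\theta^*$ and the
Hessian is symmetric. For smooth $v$ it follows that
\begin{equation}\label{eq:oleinik}
\ptl_{e'}\big(\ptl_eA^{ij}\ptl_{ij}v\big)
=\ptl_{e'}\ptl_eA^{ij}\,\ptl_{ij}v
+\ptl_e\theta^{il}\,(\theta^l\cdot\nabla\ptl_i\ptl_{e'}v).
\end{equation}
Under $(R_{k+1})$, both $D^2v$ and $\theta\cdot\nabla D^2v$ lie in $L^s_\loc$
for some $s>1$. By Lemma \ref{lem:comm}(ii),
$\theta\cdot\nabla D^2v^\eps\to\theta\cdot\nabla D^2v$ in $L^1_\loc$, so
\eqref{eq:oleinik} remains true. Its right side is a term (a) plus a term (b) of
level $k+1$, and it contains no second derivative of $\theta$. This proves the
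claim.

Apply Lemma \ref{lem:flow}(ii) to each factor, and use absolute continuity on
almost every line. We find that
\begin{equation}\label{eq:chain}
D(g_k^\sharp)=(Dg_k)^\sharp M
\end{equation}
in the weak sense, whenever $g_k^\sharp$ and the right side are locally
integrable.

\emph{Step 3: the a priori estimate.} Let $(S_k)$ be the statement that $(R_k)$
holds and that, for each $j\le k$, the following is true. For almost every $x$,
the BSDE \eqref{eq:lin} with $\xi=(D^j\vf)(X(T))$ and $G=g_j^\sharp$ has a
solution $(Y_j,Z_j)$. Moreover $Z_j=z_j^\sharp$; almost surely
$Y_j(t)=u_j^\sharp(t)$ for all $t$, as functions of $x$ modulo null sets; and
\begin{equation}\label{eq:S}
[Y_j]_{s,\infty}+[Z_j]_{s,2}\le C\cD^{1/s}\qquad(p\le s\le p_j).
\end{equation}
By \eqref{eq:data} and \eqref{eq:est0Y}, $(S_0)$ holds. We show that, for $k<m$,
$(S_k)$ and $(R_{k+1})$ imply $(S_{k+1})$.

First, $(S_k)$ alone implies
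\begin{equation}\label{eq:Q}
[Q_{k+1}^\sharp]_{s,1}\le C\cD^{1/s}\qquad(p\le s\le p_{k+1}).
\end{equation}
Indeed, take one of the products, and put $J_0=\sum j_\nu$ and
$s_\nu=sJ_0/j_\nu$. Then $p\le s_\nu\le p_{j_\nu}$ and $\sum1/s_\nu=1/s$, so that
$\Gamma^{1/s}=\prod\Gamma^{1/s_\nu}$. Apply H\"older's inequality, with two
factors in $L^2(0,T)$ and the others in $L^\infty(0,T)$, and use \eqref{eq:S}.

By \eqref{eq:gbound}--\eqref{eq:Q} and $(R_{k+1})$, there is $s>1$ such that
$g_k^\sharp$ and $D(g_k^\sharp)$ lie in $\sH^s_1$. The terminal value has the
gradient $(D^{k+1}\vf)(X(T))M(T)$, which lies in $L^{s'}(\bO\times B_R)$ for
$s'<p$. Let $(Y',Z')$ solve \eqref{eq:lin} with these two gradients as data. The
solution of \eqref{eq:lin} is a bounded linear function of $(\xi,G)$, so it
commutes with integration in $x$ against test functions. Taking countably many
test functions, we get $DZ_k=Z'$ and, almost surely for all $t$,
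$DY_k(t)=Y'(t)$. By Lemma \ref{lem:flow}(ii) and \eqref{eq:rec},
\[
Y_{k+1}:=Y'N=u_{k+1}^\sharp,\qquad
(Z')^lN=(z^l_{k+1}+u_{k+1}\Sigma^l_x)^\sharp .
\]
The product rule and \eqref{eq:N} now give
\[
dY_{k+1}=-\big(Dg_k+u_{k+1}b_x+z^l_{k+1}\Sigma^l_x\big)^\sharp dt
+(z^l_{k+1})^\sharp d\bW^l ,
\]
which is the BSDE of level $k+1$. By \eqref{eq:gbound}, Lemma \ref{lem:est}
applies to it with
\begin{equation}\label{eq:Lambda}
\Lambda=C\Big(\ell_{k+1}+\sum_{j\le k}|w_j|+Q_{k+1}\Big)^\sharp .
\end{equation}
We integrate in $x$ and use \eqref{eq:data}, \eqref{eq:S} and \eqref{eq:Q}. This
gives \eqref{eq:S} for $j=k+1$.

The statement $(S_m)$ implies the theorem. The estimates follow from
\eqref{eq:iso} and \eqref{eq:mink}. Temperedness and continuity in time follow
as in Step 2 of the proof of Theorem \ref{thm:ex}. It remains to verify the
qualitative properties $(R_k)$.

\emph{Step 4: difference quotients.} Assume in this step that the derivatives of
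$\theta$ of orders $1,\dots,m$ are bounded. This is automatic if $m=1$. We show
that $(S_k)$ implies $(R_{k+1})$ for $k<m$. Fix $1<s<\min\{p,2\}$ and a
coordinate vector $e$, and write $\delta H=(H(x+he)-H(x))/h$ for $0<h\le1$. We
claim that
\begin{equation}\label{eq:dq}
|\delta g_k^\sharp|\le C|\delta w_k^\sharp|+\Lambda_h,\qquad
\sup_h\|\Lambda_h\|_{s,1;R}<\infty\quad\text{for all }R .
\end{equation}

Let $k=0$. For fixed $w$, the gradient of $f(t,X(t,\cdot),w)$ is at most
$C(\ell_1^\sharp+|w|)|M|$. Integrate it along the segment from $x$ to $x+he$.
The resulting bound holds almost everywhere for all rational $w$, hence for all
$w$. So we may take
\[
\Lambda_h(x)=C\int_0^1\big(\ell_1^\sharp(x+\tau he)+|w_0^\sharp(x)|\big)
|M(x+\tau he)|\,d\tau .
\]

Let $k\ge1$. By Step 2, $g_k=\hat g+c(t,x,w_0)w_k$. Here $c$ is bounded and
Lipschitz in $(x,w)$, since $\theta_x$ is now Lipschitz. The remainder $\hat g$
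involves only $w_0,\dots,w_{k-1}$. By $(R_k)$ and the argument of Step 2,
$\hat g^\sharp$ is weakly differentiable, and its gradient is at most
$C\Lambda|M|$ with $\Lambda$ as in \eqref{eq:Lambda}. This gradient belongs to
$\sH^p_1$. We take
\[
\Lambda_h=|\delta\hat g^\sharp|+C\big(|\delta X|+|\delta w_0^\sharp|\big)|w_k^\sharp| .
\]
By \eqref{eq:S}, $D(w_0^\sharp)\in\sH^{mp}_2$ and $w_k^\sharp\in\sH^{mp/k}_2$.
Since $mp/(k+1)\ge p>s$, the inequalities of Minkowski and H\"older give
\eqref{eq:dq}.

The difference quotients of the terminal value are bounded in
$L^s(\bO\times B_R)$. Apply Lemma \ref{lem:est} with $\gamma=1$ to
$(\delta Y_k,\delta Z_k)$ and integrate over $B_R$. This bounds
$\|\delta w_k^\sharp\|_{s,2;R}$ uniformly in $h$. By reflexivity, $w_k^\sharp$
has a weak gradient with finite norm $\|\cdot\|_{s,2;R}$. As $s<2$, Lemma
\ref{lem:flow}(ii) and \eqref{eq:rec} give $(R_{k+1})$. With Step 3, this proves
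the theorem under the present assumption. The constant in \eqref{eq:estm} comes
from Step 3 only, so it does not depend on the higher derivatives of $\theta$.

\emph{Step 5: the general case.} Let $m\ge2$ and $0<\eps<1$. Replace $a$ by
$a+\frac\eps2I$, and $\theta$ by $\tilde\theta=(2A+\eps I)^{1/2}$. By Remark
\ref{rmk:sqrt}, $(\bA_m)$ holds with a constant independent of $\eps$.
Differentiate the identity $\tilde\theta^2=2A+\eps I$ successively $k=2,\dots,m$
times. At each stage
$\tilde\theta\,\ptl^k\tilde\theta+(\ptl^k\tilde\theta)\,\tilde\theta$ is
bounded. Since $\tilde\theta\ge\sqrt\eps I$, so is $\ptl^k\tilde\theta$. Thus
Step 4 applies to the corresponding solution $(\tilde u,\tilde z)$.

Let $\bar p=\min\{p,2\}$. By H\"older's inequality, $\cD_{m,\bar p}<\infty$ for
some weight $\bar\rho$. By \eqref{eq:estm} and \eqref{eq:mink}, the fields
$D^k\tilde u$, $D^k\tilde r$ and $\tilde\theta\cdot\nabla D^k\tilde u$, $k\le m$,
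are bounded in the reflexive space $\bL^{\bar p}_2(\bar\rho)$, uniformly in
$\eps$. As $\tilde\theta$ is invertible, Lemma \ref{lem:comm}(ii) shows that
$D^m\tilde u\in W^{1,1}_\loc$. Since $\theta^2\le\tilde\theta^2$, we have
$|\theta\cdot\nabla D^k\tilde u|\le|\tilde\theta\cdot\nabla D^k\tilde u|$. So
these fields are bounded in the same space.

By Lemma \ref{lem:comm}(i), $(\tilde u,(\tilde r,\tilde u_x\theta))$ solves the
original equation with the generator $f+\frac\eps2\Delta\tilde u$. The stability
estimate of Theorem \ref{thm:ex} gives $(\tilde u,\tilde r)\to(u,r)$ in
$\bL^{\bar p}_2(\bar\rho)$ as $\eps\to0$. Therefore the weak limits of
$D^k\tilde u$, $D^k\tilde r$ and $\theta\cdot\nabla D^k\tilde u$ are the
distributions $D^ku$, $D^kr$ and $\theta\cdot\nabla D^ku$. These are
consequently tempered. Hence $(R_m)$ holds, and Step 3 completes the proof.
\end{proof}

The endpoint $p=\infty$ follows from the same BSDEs.

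\begin{cor}\label{cor:inf}
Let $m\ge0$, and assume $(\bA_m)$ and $(\bF_m)$. Suppose that, for a constant
$R$, almost surely
\[
\|\vf\|_{W^{m,\infty}}+\int_0^T\big(\|f^0\|_{W^{m,\infty}}+\|\ell\|_{L^\infty}\big)dt\le R .
\]
Then there is a unique solution, and almost surely
\[
\sup_{t\le T}\|u(t)\|_{W^{m,\infty}}\le C\big(R+R^{\max\{m,1\}}\big).
\]
\end{cor}

\begin{proof}
For an integrable weight, $\cD_{m,2}<\infty$. So the solution exists and $(S_m)$
holds. For almost every $x$ we have almost surely $|Y_k(T)|\le CR$ and
$\int_0^T\ell_k^\sharp\,dt\le CR$. We claim that, for all $t$ and all
$1<s<\infty$,
\[
\E_t\Big[\sup_{[t,T]}|Y_k|^s+\|Z_k\|_{L^2(t,T)}^s\Big]
\le C_s\big(R+R^{\max\{k,1\}}\big)^s .
\]
This follows by induction on $k$ from Lemma \ref{lem:est} with $\gamma=1$. One
takes $\Lambda=|f^0|^\sharp$ at level $0$, and \eqref{eq:Lambda} afterwards. The
products in $Q_k$ are estimated by the conditional H\"older inequality. The
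claim bounds $|Y_k(t)|$ for rational $t$, and hence for all $t$.
\end{proof}

\begin{rmk}
We refer to the numbering in the arXiv version of \cite{dz}, and take $\rho=1$.
Theorem 3.1 there is contained in the case $m=1$, $p=2$ of Theorem
\ref{thm:reg}, and we need one derivative less of $a$ and $\sigma$. Theorem 3.2
there is contained in the case $m=1$, $p\ge2$ with $f$ independent of $z$.
Theorem 3.5 there corresponds to $m=p=2$ with $f$ independent of $z$, and it
assumes data in $W^{1,\infty}$ where $W^{1,4}$ suffices. For linear equations,
the range $1<p<2$ and the case of Lipschitz $\sigma$ go beyond \cite{dtz}. Both
papers obtain weak continuity in time, where we obtain strong continuity. The
bound in Corollary \ref{cor:inf} for $m=1$ is the familiar Lipschitz estimate
for a decoupling field; compare \cite{myz}.
\end{rmk}

\section{Optimality of the regularity results}

In this section $d_0=1$ and $\rho=1$. Hypothesis $(\bF_m)$ allows a non-linear
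dependence on $r$ only for $m\le2$. Formally, a third derivative produces the
term $f_{rrr}(Dr)^3$, while $Dr$ is only square integrable in time. The next
theorem shows that this obstruction is real. For non-integer $s$, $W^{s,p}$
denotes the Sobolev--Slobodeckij space, which is a H\"older space if $p=\infty$.

\begin{thm}\label{thm:sharp}
Let $\delta\ge0$ and $t_0\in[0,T)$. Let $f:\R^{d'}\to\R$ be smooth and not
linear, with $f(0)=0$ and with bounded derivatives of all positive orders. There
is a bounded $\sF_T$-measurable random variable $\xi$ such that, for the
solution of
\begin{equation}\label{eq:heat}
du=-[\delta\Delta u+f(q)]\,dt+q^l\,dW^l,\qquad u(T,x)=\xi\,x^1e^{-|x|^2},
\end{equation}
the function $u(t_0,\cdot)$ is deterministic and
\[
u(t_0,\cdot)\notin W^{s,p}_\loc\qquad\text{whenever }1<p\le\infty\text{ and }s>2+1/p .
\]
If $f(q)=\sin q^1$, then $\xi$ can be chosen so that
$u(t_0,\cdot)\notin W^{s,1}_\loc$ for every $s>2$.
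\end{thm}

\begin{proof}
\emph{Step 1: Gaussian pieces.} There is a unit vector $e$ such that
$\phi(y)=f(ye)$ is not linear, for otherwise $f(q)=f_q(0)q$. Let
$P_t=e^{t\delta\Delta}$ and
\[
\psi(t,x)=P_{T-t}\big(x^1e^{-|x|^2}\big)=\lambda^{-1-d/2}x^1e^{-|x|^2/\lambda},
\qquad\lambda=1+4\delta(T-t).
\]
For large $n$, put $h_n=2^n$, $\tau_n=n^{-6}h_n^{-2}$ and
$I_n=(t_0+\tau_n,t_0+2\tau_n]$. These intervals are disjoint. The variable
$\gamma_n=h_n\int_{I_n}e\cdot dW$ is centred Gaussian with standard deviation
$n^{-3}$. For the terminal value $\gamma_n\psi(T)$, the solution is
\[
q=h_n\psi(t)\,e\,\mathbf 1_{I_n}(t),\qquad
u=\psi(t)\,\E[\gamma_n|\sF_t]+\int_{I_n\cap[t,T]}P_{s-t}\big[\phi(h_n\psi(s))\big]ds .
\]
Let $v_n$ be its first component at time $t_0$. Since $\phi$ and $\psi$ are
Lipschitz and $h_n\sqrt{\tau_n}=n^{-3}$, we have, uniformly in $x$,
\begin{equation}\label{eq:vn}
v_n(x)=\tau_n\big[\phi(h_n\psi(t_0,x))+O(n^{-3})\big].
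\end{equation}

\emph{Step 2: truncation and superposition.} Let $\xi_n$ be $\gamma_n$ truncated
at $\pm n^{-2}$, that is, at $n$ standard deviations. Then
$\E|\xi_n-\gamma_n|^2\le Ce^{-n^2/2}$. The solution with terminal value
$\xi_n\psi(T)$ is obtained by joining three pieces. After $I_n$ it is
$(\xi_n\psi(t),0)$. On $I_n$ it is given by Theorem \ref{thm:ex}, applied in the
filtration of the increments of $W$ over $I_n$. Its value at the left end of
$I_n$ is therefore deterministic, and before that time it follows the heat flow
with $q=0$. So its second component vanishes outside $I_n$, and its first
component at time $t_0$ is a deterministic function $U_n$. Theorem \ref{thm:ex}
gives
\begin{equation}\label{eq:Un}
\|U_n\|_{L^2}\le Cn^{-2},\qquad\|U_n-v_n\|_{L^2}\le Ce^{-n^2/4}.
\end{equation}
The second components have disjoint supports in time, and $f(0)=0$. Hence any
finite sum of these solutions is again a solution. By the stability estimate,
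for any set $\mathcal I$ of large integers, the bounded variable
$\xi=\sum_{n\in\mathcal I}\xi_n$ gives $u(t_0)=\sum_{n\in\mathcal I}U_n$.

\emph{Step 3: a lower bound for third differences.} Let $\mathsf d_y$ be the
third forward difference with step $y$ in the variable $x^1$, and write
$x=(x^1,x')$. For constants $y_0,R>0$ put
\[
E_n=\{|x^1|\le R/h_n,\ |x'|\le1\},\qquad
\pi_n(v)=\frac1{|E_n|}\int_{E_n}|\mathsf d_{y_0/h_n}v|\,dx .
\]
We have $h_n\psi(t_0,y/h_n,x')\to\beta(x')y$ locally uniformly, where $\beta$ is
continuous and positive. The function $y\mapsto\phi(\beta(0)y)$ is Lipschitz and
not affine, so it is not a polynomial of degree at most two. Some third
difference of it is therefore non-zero. We can thus fix $y_0$ and $R$ so that
$\pi_n(\phi(h_n\psi(t_0)))$ has a positive limit. Also
$\pi_n(v)\le Ch_n^{1/2}\|v\|_{L^2}$. By \eqref{eq:vn} and \eqref{eq:Un}, there is
$c>0$ such that
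\begin{equation}\label{eq:low}
\pi_n(U_n)\ge4c\,\tau_n\qquad\text{for all large }n .
\end{equation}

For $f=\sin q^1$ we take $\phi=\sin$ and $y_0=1$. In place of $E_n$ we use a
fixed small cube $E$ about $0$, on which $0<\ptl_1\psi\le1$. With
$\psi=\psi(t_0)$,
\[
\mathsf d_{1/h_n}\sin(h_n\psi)=\Theta_n+O(h_n^{-1}),\qquad
\Theta_n=\operatorname{Im}\big[e^{ih_n\psi}(e^{i\ptl_1\psi}-1)^3\big].
\]
We have $|\Theta_n|\ge\Theta_n^2/8$. By the Riemann--Lebesgue lemma,
$\int_E\Theta_n^2\,dx\to\frac12\int_E|e^{i\ptl_1\psi}-1|^6dx>0$. So
\eqref{eq:low} holds in this case as well.

\emph{Step 4: choice of $\mathcal I$.} Each $\pi_n$ is a continuous seminorm on
$L^2$, and $\|U_n\|_{L^2}\to0$. So we can choose $n_1<n_2<\cdots$ with
$\sum_{j>i}\pi_{n_i}(U_{n_j})\le c\,\tau_{n_i}$ for all $i$. Next choose
$\epsilon_i\in\{0,1\}$ successively so that
\[
\pi_{n_i}\Big(\sum_{j\le i}\epsilon_jU_{n_j}\Big)\ge2c\,\tau_{n_i}.
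\]
By \eqref{eq:low} and the triangle inequality, one of the two values works. For
$\mathcal I=\{n_i:\epsilon_i=1\}$ we obtain
\[
\pi_n(u(t_0))\ge c\,n^{-6}h_n^{-2}\qquad\text{for }n=n_1,n_2,\dots
\]
Suppose that $u(t_0)\in W^{s,p}_\loc$; we may assume $s\le3$. Then
$\|\mathsf d_yu(t_0)\|_{L^p(B)}=O(y^s)$ on every ball $B$. H\"older's inequality
gives $\pi_n(u(t_0))=O(|E_n|^{-1/p}h_n^{-s})$. In the general case $|E_n|$ is of
order $h_n^{-1}$, which forces $s\le2+1/p$. In the case of the sine the set is
fixed, which forces $s\le2$.
\end{proof}

Corollary \ref{cor:inf} shows that this solution is bounded in $W^{2,\infty}$.
Thus the threshold $2$ is attained. Among smooth generators $f(q)$ with bounded
derivatives, regularity of order $m\ge3$ propagates exactly for the affine ones.
The case $\delta>0$ should be compared with the $C^{2+\alpha}$ estimates of
\cite{lty}, where the equation is linear in $q$.

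The other restrictions in Section 3 are also necessary.

\begin{prop}\label{prop:sharp}
\emph{(i)} The estimate for $u$ in \eqref{eq:est0} fails for $p=1$.

\emph{(ii)} For $m\ge2$, the condition $\cN_{1,mp}<\infty$ cannot be replaced by
$\cN_{m,s}<\infty$ for all $s<mp$.

\emph{(iii)} For $m\ge1$ and $d=2$, the conclusion $u(0)\in W^{m,p}$ may fail
for every $p$ if one of $b,\sigma,\theta$ is only assumed to lie in
$C^{m-1,\alpha}$ for all $\alpha<1$.

\emph{(iv)} For $p>2$, the hypotheses of Theorem \ref{thm:reg} do not imply that
$q+u_x\sigma\in W^{m,p}$ for almost every $(\omega,t)$.
\end{prop}

\begin{proof}
All coefficients that are not mentioned are zero. Let $\chi\in C_0^\infty$ equal
$1$ on $[0,1]^d$.

(i) For $\vf=\xi\chi$ we have $u=\E[\xi|\sF_t]\chi$, and Doob's maximal
inequality is false in $L^1$.

(ii) Take $f=\sin v$ and $\vf=\xi x^1\chi$. Here $\xi$ is
$\sF_{T/2}$-measurable, lies in $L^s$ for all $s<mp$, and does not lie in
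$L^{mp}$. Then $u(T/2)=\Psi(\vf)$, where $\Psi$ is the flow of $\dot v=\sin v$ at
time $T/2$. The function $\Psi(v)-v$ is $2\pi$-periodic and not constant, so
$\Psi^{(m)}$ is periodic and not zero. On the unit cube,
$\ptl_1^mu(T/2)=\xi^m\Psi^{(m)}(\xi x^1)$. Hence
$\|u(T/2)\|_{m,p}^p\ge c|\xi|^{mp}$ when $|\xi|\ge2\pi$, and the expectation is
infinite.

(iii) Write $(x,y)$ for the variables, and let
$g(y)=2+\sum_{n\ge1}2^{-mn}\cos(2^ny)\ge1$. It lies in $C^{m-1,\alpha}$ for all
$\alpha<1$. It does not lie in $W^{m,1}_\loc$, because the Fourier coefficients
of $g^{(m)}$ do not tend to zero. Take $\vf=e^{-(x^2+y^2)/2}$. If $\sigma$ or
$\theta$ has the single non-zero column $(g(y),0)^*$, the deterministic equation
is the family of heat equations $\ptl_tu+\frac12g(y)^2\ptl_{xx}u=0$. Thus
\[
u(0,x,y)=\lambda^{-1/2}e^{-x^2/(2\lambda)-y^2/2},\qquad\lambda=1+Tg(y)^2 .
\]
If instead $b=(g(y),0)$, then $u(0,x,y)=\vf(x+Tg(y),y)$. In both cases, for each
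$0<x<1$, $g(y)$ is a smooth function of $e^{y^2/2}u(0,x,y)$. So
$u(0)\in W^{m,1}_\loc$ would imply $g\in W^{m,1}_\loc$.

(iv) Let $k$ be a $1$-periodic function in $W^{m,2}_\loc(\R)$ that is not in
$W^{m,p}_\loc(\R)$. Put $\vf(x)=\chi(x)\int_0^Tk(x^1-t)\,dW^1_t$. Its
derivatives up to order $m$ are centred Gaussian with bounded variance and
compact support. So $\cN_{m,s}<\infty$ for all $s<\infty$. But
$q^1(t,x)=\chi(x)k(x^1-t)$ is not in $W^{m,p}$ for any $t$.
\end{proof}

Part (iv) explains why the second unknown is measured along the flow in
\eqref{eq:estm}, with the time integral taken first.

\section{Connection with FBSDEs}

For $(t,x)\in[0,T]\times\R^d$ and $s\in[t,T]$, consider the system
\begin{equation}\label{eq:fbsde}
\begin{cases}
\displaystyle X^{t,x}_s=x+\int_t^sb(\tau,X^{t,x}_\tau)\,d\tau
+\int_t^s\Sigma^l(\tau,X^{t,x}_\tau)\,d\bW^l_\tau,\\[2mm]
\displaystyle Y^{t,x}_s=\vf(X^{t,x}_T)
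+\int_s^Tf(\tau,X^{t,x}_\tau,Y^{t,x}_\tau,Z^{t,x}_\tau)\,d\tau
-\int_s^TZ^{t,x}_\tau\,d\bW_\tau .
\end{cases}
\end{equation}
When $2a=\sigma\sigma^*$ the process $W'$ can be omitted. If in addition $f$
does not depend on $z$, this is the system studied in \cite[Section 4]{dz}.

\begin{thm}\label{thm:fk}
\emph{(i)} Assume the hypotheses of Theorem \ref{thm:ex}. For every $t$ and
almost every $x$, the system \eqref{eq:fbsde} has a unique solution,
$u(t,x)=Y^{t,x}_t$ almost surely, and
\[
Y^{t,x}_s=u(s,X^{t,x}_s),\qquad
Z^{t,x}_s=(q+u_x\sigma,\ u_x\theta)(s,X^{t,x}_s)
\]
for almost every $(\bar\omega,s)\in\bO\times[t,T]$.

\emph{(ii)} Assume the hypotheses of Theorem \ref{thm:reg} with $m=1$ and $p>d$,
and take the versions of $\vf$, $f$ and $u$ that are continuous in $x$. Then $u$
is almost surely continuous in $(t,x)$. For \emph{every} $(t,x)$, the system
\eqref{eq:fbsde} has a unique solution, and almost surely
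\begin{equation}\label{eq:fk}
Y^{t,x}_s=u(s,X^{t,x}_s)\qquad\text{for all }s\in[t,T].
\end{equation}
\end{thm}

\begin{proof}
Part (i) is Step 1 of the proof of Theorem \ref{thm:ex}, applied to the flow
started at $t$.

(ii) By Morrey's inequality on unit balls,
$|h(y)|\le C\rho(y)^{-1/p}\|h\|_{1,p}$, and $W^{1,p}_\rho$ embeds into the
continuous functions. Since $u\in C([0,T];W^{1,p}_\rho)$, the field $u$ is
jointly continuous. For almost every $(\omega,s)$, each $f(s,\cdot,w)$ lies in
$W^{1,p}_\loc$. As $f$ is Lipschitz in $w$, it has a version that is continuous
in $(x,w)$, and
\[
|\vf(y)|\le C\rho(y)^{-1/p}\|\vf\|_{1,p},\qquad
|f(s,y,w)|\le C\rho(y)^{-1/p}\|f^0(s)\|_{1,p}+L|w| .
\]
Fix $t$ and $1<p'<p''<p$. By \eqref{eq:mom}, the data of the BSDE in
\eqref{eq:fbsde} are bounded in $L^{p''}(\bO)$, locally uniformly in $x$. So
Theorem \ref{thm:bsde} gives a solution for every $x$.

Let $x_n\to x$. Almost surely, $\vf(X^{t,x_n}_T)\to\vf(X^{t,x}_T)$, and by
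dominated convergence
\[
\int_t^T\big|f(s,X^{t,x_n}_s,Y^{t,x}_s,Z^{t,x}_s)
-f(s,X^{t,x}_s,Y^{t,x}_s,Z^{t,x}_s)\big|\,ds\to0 .
\]
Both sequences are bounded in $L^{p''}(\bO)$, so they converge in $L^{p'}(\bO)$.
Lemma \ref{lem:est} then gives $\sup_s|Y^{t,x_n}_s-Y^{t,x}_s|\to0$ in
probability. The right side of \eqref{eq:fk} is continuous in $(s,x)$. By (i)
and continuity in $s$, \eqref{eq:fk} holds for almost every $x$. Letting $x_n$
run through such points, we obtain it for every $x$.
\end{proof}

\begin{rmk}
Since the flow $X^{t,x}_s$ is jointly continuous, \eqref{eq:fk} provides a
modification of $Y^{t,x}_s$ that is continuous in $(t,x,s)$. In \cite{dz} the
formula is obtained for $p>2d+2$ and for generators independent of $z$, and $Z$
is not identified. For $d\ge2$ the condition $p>d$ cannot be relaxed, because
functions in $W^{1,d}$ need not be continuous.
\end{rmk}

\begin{thebibliography}{99}

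\bibitem{af} D.R. Adams, M. Frazier, Composition operators on potential spaces,
Proc. Amer. Math. Soc. 114 (1992) 155--165.

\bibitem{bm} V. Bally, A. Matoussi, Weak solutions for SPDEs and backward doubly
stochastic differential equations, J. Theoret. Probab. 14 (2001) 125--164.

\bibitem{bl} G. Barles, E. Lesigne, SDE, BSDE and PDE, in: Backward Stochastic
Differential Equations, Pitman Res. Notes Math. Ser. 364, Longman, 1997, 47--80.

\bibitem{be} A. Bensoussan, Maximum principle and dynamic programming approaches
of the optimal control of partially observed diffusions, Stochastics 9 (1983)
169--222.

\bibitem{bh} N. Bouleau, F. Hirsch, On the derivability, with respect to the
initial data, of the solution of a stochastic differential equation with
Lipschitz coefficients, in: Lecture Notes in Math. 1393, Springer, 1989, 39--57.

\bibitem{bdhps} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica, $L^p$
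solutions of backward stochastic differential equations, Stochastic Process.
Appl. 108 (2003) 109--129.

\bibitem{dl} R.J. DiPerna, P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, Invent. Math. 98 (1989) 511--547.

\bibitem{dtz} K. Du, S. Tang, Q. Zhang, $W^{m,p}$-solution ($p\ge2$) of linear
degenerate backward stochastic partial differential equations in the whole
space, J. Differential Equations 254 (2013) 2877--2904.

\bibitem{dz} K. Du, Q. Zhang, Semi-linear degenerate backward stochastic partial
differential equations and associated forward-backward stochastic differential
equations, Stochastic Process. Appl. 123 (2013) 1616--1637; arXiv:1109.0672.

\bibitem{hmy} Y. Hu, J. Ma, J. Yong, On semi-linear degenerate backward
stochastic partial differential equations, Probab. Theory Related Fields 123
(2002) 381--411.

\bibitem{ku} H. Kunita, Stochastic Flows and Stochastic Differential Equations,
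Cambridge University Press, 1990.

\bibitem{lty} Y. Li, S. Tang, Y. Ye, Uniform spatial Schauder estimates for
general backward stochastic partial differential equations with random
coefficients, arXiv:2611.22285 (2026).

\bibitem{myz} J. Ma, H. Yin, J. Zhang, On non-Markovian forward--backward SDEs
and backward stochastic PDEs, Stochastic Process. Appl. 122 (2012) 3980--4004.

\bibitem{my} J. Ma, J. Yong, On linear, degenerate backward stochastic partial
differential equations, Probab. Theory Related Fields 113 (1999) 135--170.

\bibitem{mm} M. Marcus, V.J. Mizel, Transformations by functions in Sobolev
spaces and lower semicontinuity for parametric variational problems, Bull. Amer.
Math. Soc. 79 (1973) 790--795.

\bibitem{ni} L. Nirenberg, On elliptic partial differential equations, Ann.
Scuola Norm. Sup. Pisa (3) 13 (1959) 115--162.

\bibitem{pp} E. Pardoux, S. Peng, Backward stochastic differential equations and
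quasilinear parabolic partial differential equations, in: Lect. Notes Control
Inf. Sci. 176, Springer, 1992, 200--217.

\bibitem{pe} S. Peng, Stochastic Hamilton--Jacobi--Bellman equations, SIAM J.
Control Optim. 30 (1992) 284--304.

\bibitem{ps} S. Punshon-Smith, Renormalized solutions to stochastic continuity
equations with rough coefficients, arXiv:1710.06041 (2017).

\bibitem{qi} J. Qiu, H\"ormander-type theorem for It\^o processes and related
backward SPDEs, Bernoulli 24 (2018) 956--970.

\bibitem{sv} D.W. Stroock, S.R.S. Varadhan, Multidimensional Diffusion
Processes, Springer, 1979.

\bibitem{ta} S. Tang, Semi-linear systems of backward stochastic partial
differential equations in $\R^n$, Chinese Ann. Math. Ser. B 26 (2005) 437--456.

\bibitem{xxxy} J. Xiong, W. Xu, Z.Q. Xu, Y. Yang, Backward stochastic partial
differential equations with unbounded random coefficients, arXiv:2610.09278
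(2026).

\bibitem{zh} X.Y. Zhou, A duality analysis on stochastic partial differential
equations, J. Funct. Anal. 103 (1992) 275--293.

\end{thebibliography}

\end{document}
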